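# Phase Space Droplets of Unitary Matrix Models in Every Phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Young diagrams dominating a $U(N)$ matrix integral are described at large $N$ by a free fermi droplet. The proof covers analytic multi-trace actions, any number of gaps, and critical couplings. For the single plaquette model we also obtain the local statistics of the rows and their global fluctuations. In every phase, the fluctuation of a smooth observable of the diagram is an eigenvalue statistic plus an independent Gaussian of explicit variance. Finally, we construct plaquette models whose droplets, under the Riemann hypothesis, concentrate on the Riemann zeros.

## 1 Introduction and summary

A unitary matrix model can be studied through its eigenvalues or through its character expansion. The first gives the positions of $N$ fermions and the second their momenta [2]. For a model with one coupling, Dutta and Gopakumar [3] noticed that the two distributions are projections of one region in phase space.

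Dutta and Dutta [1] argued that this is universal. They considered the single plaquette model, which we write with complex couplings as

$$\mathcal Z=\int \mathcal DU\,\exp\Big[N\sum_{n\ge1}\frac1n\big(\beta_n\operatorname{Tr}U^n+\bar\beta_n\operatorname{Tr}U^{\dagger n}\big)\Big].\tag{1.1}$$

To a phase with eigenvalue density $\rho$ they assigned the droplet

$$\Omega=\{(\theta,h):h_-(\theta)<h<h_+(\theta)\},\qquad h_\pm=S\pm\pi\rho,\qquad S=\tfrac12+\operatorname{Re}\sum_n\beta_ne^{in\theta}.\tag{1.2}$$

Their saddle point equation determines the centre $S$. The width was fixed by assuming a region of constant density, and their rule $\theta=\pi u(h)$ for the Young density $u$ was left unproved. The argument was extended to multi-trace actions, with the same assumption, in [4]. Recently Shimada and Watanabe [5] derived the dominant diagram of the thermal Gaussian matrix model by a saddle point method, and Chattopadhyay [6] studied a Hermitian analogue of the droplets.

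In probabilistic terms, the diagrams of (1.1) follow a Schur measure conditioned to have at most $N$ rows. Limit shapes and local statistics of the unconditioned measure are known [7, 8, 9]. In a gapped phase, however, the condition has probability $e^{-cN^2}$, and those results do not apply. Large deviation methods handle special weights, such as Plancherel weights [10] or characters of positive matrices [11]. We know of no earlier proof of (1.2) for general couplings in a gapped phase.

*Our first aim* is to prove (1.2) for all analytic multi-trace actions, with no assumption on the phase (Theorem 1). The Young density is

$$u(h)=\frac1{2\pi}\,\big|\{\theta:(\theta,h)\in\Omega\}\big|,\tag{1.3}$$

as proposed in [1, 4], while $\theta=\pi u(h)$ is false in general. For (1.1) we need only $\sum|\beta_n|<\infty$, and we also find the local statistics of the rows (Theorem 2).

*Our second aim* is to go beyond the leading order. Theorem 3 expresses the fluctuations of the diagram through those of the eigenvalues in every phase of (1.1), including critical and multi-gap phases. Gaussian limits were known for Plancherel diagrams and for wide classes of related measures [12, 13], and for positions of trapped fermions [14].

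*Our third aim* concerns the Riemann zeros. The density proposed for them in [1] cannot be normalised. We give models whose limiting density sits exactly on the zeros, a construction asked for at the end of [1] (Theorem 4).

Several tools are borrowed. The contour form of the difference operators comes from Borodin and Corwin [15], and the use of such operators for limit theorems from [13, 15]. Variance bounds from finite rank commutators are in the spirit of Breuer and Duits [16], and the integration by parts in section 5 follows Johansson [17]. The step that reaches the gapped phases is to average the difference operators over the matrix integral itself.

The paper is arranged as follows.

- Section 2 describes the models and their resolvent.
- Section 3 derives an exact finite $N$ formula and the droplet.
- Section 4 treats summable couplings and local statistics.
- Section 5 treats fluctuations.
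- Section 6 deals with the Riemann zeros, and section 7 lists open questions.
- Two appendices contain the longer calculations.

## 2 Multi-trace models and their resolvent

### 2.1 The models

Put $x_n=N^{-1}\operatorname{Tr}U^n$ and consider

$$\mathcal Z=\int\mathcal DU\,e^{N^2F(x,\bar x)}.\tag{2.1}$$

Here $F(x,x')$ is a power series in $x_1,x_2,\dots$ and $x_1',x_2',\dots$, with $\overline{F(x,\bar x')}=F(x',\bar x)$. We assume that it converges absolutely at $x_n=x_n'=R^n$ for some $R>1$. This includes every polynomial multi-trace action. With geometrically decaying couplings, it also includes (1.1) and the free gauge theory $F=\sum a_nx_nx'_n/n$. We write $\mathbb E$ for averages in (2.1).

For a probability measure $\nu$ on the unit circle, let $x_n(\nu)=\int z^nd\nu$. Define effective couplings by

$$b_\nu(w)=\sum_{n\ge1}\beta_nw^n,\qquad \beta_n=n\,\frac{\partial F}{\partial x_n}\big(x(\nu),\bar x(\nu)\big).\tag{2.2}$$

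The function $F$ is bounded and holomorphic on the unit ball of the norm $\sup_nR^{-n}\max(|x_n|,|x'_n|)$. All moment sequences lie in the ball of radius $1/R$, so Cauchy's estimates bound the derivatives of $F$ near them. In particular $b_\nu$ is analytic for $|w|<R$ and depends continuously on $\nu$.

### 2.2 Eigenvalue analysis

Let $\nu_U$ be the empirical eigenvalue measure. Under Haar measure it obeys a large deviation principle of speed $N^2$, with rate $-\iint\ln|z-z'|\,d\nu\,d\nu=\sum|x_n|^2/n$ [18]. Since $F$ is continuous in $\nu$, Varadhan's lemma shows that under (2.1) every limit of the laws of $\nu_U$ is carried by the minimisers of

$$\mathcal E(\nu)=\sum_n\frac{|x_n|^2}n-F(x,\bar x).$$

These minimisers are the phases of the model.

For (1.1) with summable couplings, $\mathcal E=\sum|x_n-\bar\beta_n|^2/n+\text{const}$, and the minimiser is unique by strict convexity. If $S\ge0$, it has density $S/\pi$. This is the no-gap phase.

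### 2.3 The resolvent and its boundary values

For $R^{-1}<|w|<R$ and $|w|\ne1$, define

$$y_\nu(w)=b_\nu(w)+\int\frac{w}{w-z}\,d\nu(z).$$

Fix a minimiser $\mu$ and drop the subscript. With $b^*(w)=\overline{b(1/\bar w)}$, set

$$S=\frac{1+b+b^*}2,\qquad B=\frac{b-b^*}2,\qquad G(w)=\frac12\int\frac{w+z}{w-z}\,d\mu(z).$$

Then $y=S+G+B$. On the unit circle, $S$ agrees with (1.2) and $B=i\operatorname{Im}b$. The following form of the Dyson–Schwinger equation is standard; appendix A proves it without any assumption on the support.

**Lemma 1.** *We have $(G+B)^2=P$, where*

$$P(w)=\frac14+B(w)^2+\int(w+z)\frac{B(w)-B(z)}{w-z}\,d\mu(z)\tag{2.3}$$

*is analytic in $R^{-1}<|w|<R$ and real on the unit circle. Moreover $d\mu=\rho\,d\theta$ with $\pi\rho=\sqrt{\max(P,0)}$. For almost every $\theta$, the radial limits of $y$ from outside and inside are $h_+$ and $h_-$ if $P>0$, and they coincide otherwise.*

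For $1<r<R$, let $C_r$ be the positively oriented boundary of the annulus $1/r<|w|<r$. For $m\in\mathbb Z$ and $s\neq0$, put

$$I_{m,s}[\nu]=\frac1s\oint_{C_r}\frac{dw}{2\pi iw}\,w^me^{sy_\nu(w)}.\tag{2.4}$$

This is continuous in $\nu$. At a minimiser $y$ is bounded near the circle, so we may let $r\to1$. Lemma 1 gives

$$I_{m,s}[\mu]=\int\frac{d\theta}{2\pi}e^{im\theta}\,\frac{e^{sh_+}-e^{sh_-}}s=\iint_{\Omega_\mu}e^{im\theta+sh}\,\frac{d\theta\,dh}{2\pi}.\tag{2.5}$$

## 3 Phase space distribution of a general model

### 3.1 Character expansion

For a diagram $\lambda$ with at most $N$ rows, put $\ell_i=\lambda_i+N-i$ and $h_i=\ell_i/N$. As in [5], we separate $U$ from $U^\dagger$ and expand in Schur polynomials:

$$e^{N^2F(x(U),\overline{x(U')})}=\sum_{\lambda,\lambda'}\mathcal Z_{\lambda\lambda'}\,s_\lambda(U)\overline{s_{\lambda'}(U')},\qquad W(\lambda)=\frac{\mathcal Z_{\lambda\lambda}}{\mathcal Z}.$$

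The weights $W$ are real and sum to one. By analyticity they decay exponentially in $|\lambda|$ at fixed $N$.

For (1.1), the Cauchy identity gives $W(\lambda)=|s_\lambda|^2/\mathcal Z$, with $s_\lambda$ evaluated at the power sums $N\beta_n$. These are the weights of [1]. For multi-trace actions $W$ may change sign, and we allow this.

With $\Delta$ the Vandermonde determinant, the density matrix of the fermions is

$$\Gamma(z,z')=\frac{\Delta(z)\overline{\Delta(z')}}{N!\,\mathcal Z}\,e^{N^2F(x(z),\overline{x(z')})}.$$

Its diagonal on the torus is the joint density of the eigenvalues. Let $T_i$ replace $z_i$ by $qz_i$, where $q=e^{s/N}$, and define

$$D_{m,s}=\sum_iz_i^mT_i,\qquad\langle\mathcal O\rangle=\int(\mathcal O\Gamma)(z,z)\prod_i\frac{d\theta_i}{2\pi}.$$

Operators act on the first argument of $\Gamma$. The operator $D_{m,s}$ is the quantisation of $e^{im\theta+sh}$, summed over particles, so its averages are the Fourier–Laplace modes of the phase space distribution.

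The state $\Delta s_\lambda$ is an eigenfunction of $D_{0,s}$ with eigenvalue $X_s=\sum_ie^{sh_i}$. Therefore

$$\langle D_{0,s_1}\cdots D_{0,s_k}\rangle=\sum_\lambda W(\lambda)X_{s_1}\cdots X_{s_k}.\tag{3.1}$$

We also write $\langle\cdot\rangle$ for averages over $W$.

### 3.2 An exact formula at finite $N$

Let $\phi$ be holomorphic and nonzero near the closed annulus bounded by $C_r$. Let $\Psi(x)$ be holomorphic, and put $\delta_n(w)=(q^n-1)w^n$. For large $N$ and all $z_j$ inside the annulus,

$$\frac{D_{m,s}\big[\Delta\prod_j\phi(z_j)\,\Psi(x)\big]}{\Delta\prod_j\phi(z_j)}=\oint_{C_r}\frac{w^m\,dw}{2\pi iw(q-1)}\prod_j\frac{qw-z_j}{w-z_j}\;\frac{\phi(qw)}{\phi(w)}\,\Psi\Big(x+\frac{\delta(w)}N\Big).\tag{3.2}$$

Indeed, the only poles are at $w=z_i$, and the residue there is the $i$-th term on the left.

For fixed $w$, the integrand is again a product over $j$ times a function of $x$. Hence (3.2) can be iterated. Choose $1<r_1<\dots<r_k<R$, and apply $D_a=D_{m_a,s_a}$ in the order $a=k,\dots,1$ with contours $C_{r_a}$.

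Step $a'$ multiplies $\phi(z)$ by $(q_{a'}w_{a'}-z)/(w_{a'}-z)$. At a later step $a<a'$, this contributes a factor $1+\epsilon_{aa'}$, where

$$\epsilon_{aa'}=\frac{(q_a-1)(q_{a'}-1)\,w_aw_{a'}}{(w_{a'}-q_aw_a)(q_{a'}w_{a'}-w_a)}.\tag{3.3}$$

Setting $z'=z$ and integrating, we obtain for all large $N$

$$\begin{aligned}\langle D_1\cdots D_k\rangle=\mathbb E\oint\!\cdots\!\oint&\prod_a\left[\frac{w_a^{m_a}dw_a}{2\pi iw_a(q_a-1)}\,\frac{\det(q_aw_a-U)}{\det(w_a-U)}\right]\prod_{a<a'}(1+\epsilon_{aa'})\\&\times\exp N^2\Big[F\Big(x+\frac1N\sum_a\delta^{(a)}(w_a),\bar x\Big)-F(x,\bar x)\Big].\end{aligned}\tag{3.4}$$

The contours stay at a fixed distance from the eigenvalues. This is why gaps and critical points cause no difficulty below.

### 3.3 The droplet

**Theorem 1.** *Take any sequence of $N$ along which the law of $\nu_U$ converges, and call the limit $\varpi$. For all $k$, all $m_a\in\mathbb Z$ and all complex $s_a\ne0$,*

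$$\frac1{N^k}\Big\langle\prod_{a=1}^kD_{m_a,s_a}\Big\rangle\longrightarrow\int\varpi(d\mu)\prod_{a=1}^k\iint_{\Omega_\mu}e^{im_a\theta+s_ah}\,\frac{d\theta\,dh}{2\pi}.\tag{3.5}$$

*If $W\ge0$, then $N^{-1}\sum_i\delta_{h_i}$ converges in law to $u_\mu(h)\,dh$, where $\mu$ has law $\varpi$ and $u_\mu$ is given by (1.3). If in addition all minimisers give the same $u$, the convergence is in probability and no subsequence is needed.*

*Proof.* The following estimates are uniform in $U$ and on the contours:

$$N(q-1)=s+O(N^{-1}),\qquad\epsilon_{aa'}=O(N^{-2}),$$

$$\frac{\det(qw-U)}{\det(w-U)}=\exp\Big[s\int\frac{w\,d\nu_U(z)}{w-z}+O(N^{-1})\Big].$$

In the norm of section 2.1, $\delta_n(w)/N=snw^n/N^2+O(N^{-3})$. By Taylor's formula, the last exponent in (3.4) is therefore $\sum_as_ab_{\nu_U}(w_a)+O(N^{-1})$. The integrals decouple, and

$$N^{-k}\langle D_1\cdots D_k\rangle=\mathbb E\prod_aI_{m_a,s_a}[\nu_U]+O(N^{-1}).$$

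Each $I_{m,s}$ is bounded and continuous, and $\varpi$ is carried by minimisers. So (2.5) gives (3.5).

Now let $W\ge0$, $m_a=0$ and $s_a\in i\mathbb R$. By (3.1), all joint moments of the characteristic function of $N^{-1}\sum\delta_{h_i}$ converge. These variables are bounded, so their joint laws converge. The mean characteristic function has a continuous limit, which gives tightness by Lévy's theorem. This proves convergence in law. The last assertion follows because every subsequence has a further subsequence with the same deterministic limit. $\square$

### 3.4 Young distribution from the droplet

By Lemma 1, $\Omega$ is the Fermi sea $\{H<0\}$ of $H=(h-S)^2-P$, a one particle Hamiltonian of the form suggested in [4]. Expanding (2.3) on the circle gives it explicitly:

$$H=h^2-2Sh+|b(e^{i\theta})|^2-\operatorname{Re}\sum_n\beta_n\Big(x_n+2\sum_{j=1}^{n-1}x_je^{i(n-j)\theta}\Big).$$

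If only $\beta_1=\beta>1/2$ is present, the known value $x_1=1-1/(4\beta)$ gives $H=h^2-(1+2\beta\cos\theta)h+(\beta-\frac12)^2$. Then (1.3) reproduces the gapped diagram of [3].

The rule $\theta=\pi u(h)$ holds when the section of $\Omega$ at height $h$ is the single arc $(-\theta,\theta)$, but not in general. If only $\beta_2=\beta\in(0,\frac12]$ is present, then $h_+=1+2\beta\cos2\theta$, and $\pi u(h_+(\theta))=2\theta$ for $0<\theta<\pi/2$.

It was suggested in [1] that a non-monotone boundary gives several dominant diagrams. Theorem 1 shows that it gives one, to which all the arcs contribute.

## 4 Free fermions of the plaquette model

### 4.1 The one particle projector

From now on we consider (1.1), with $\mu$ its unique minimiser and $f(z)=\sum\beta_nz^n/n$. Here $\Gamma$ projects on the Slater determinant $\Delta(z)\prod_je^{Nf(z_j)}$. Both the eigenvalues and the $\ell_i$ are therefore determinantal. Their common kernel is the orthogonal projector $K$ of $L^2(d\theta/2\pi)$ onto

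$$e^{Nf}\operatorname{span}\{1,z,\dots,z^{N-1}\}.$$

Multiplication by $z^{\pm n}$ maps a subspace of codimension at most $n$ of this space back into it. Hence

$$\operatorname{rank}\,(1-K)z^{\pm n}K\le n,\qquad\|(1-K)z^{\pm n}K\|\le1.\tag{4.1}$$

### 4.2 Summable couplings and local statistics

Write $K(j,j')$ for the matrix of $K$ in the basis $z^j$, and set

$$K^\infty_m(h)=\int_{\{\theta:(\theta,h)\in\Omega\}}e^{im\theta}\,\frac{d\theta}{2\pi}.$$

This is the discrete sine kernel when the section is one symmetric arc, and its split Fermi sea version [9] when there are several arcs.

**Theorem 2.** *Suppose only that $\sum|\beta_n|<\infty$. Then $\mu$ has a density $\rho$, and $N^{-1}\sum\delta_{h_i}\to u(h)\,dh$ in probability, with $u$ given by (1.2) and (1.3). Moreover*

$$\sum_{m\in\mathbb Z}\int_{\mathbb R}\big|K(\lfloor Nh\rfloor,\lfloor Nh\rfloor+m)-K^\infty_m(h)\big|^2dh\longrightarrow0.\tag{4.2}$$

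*Proof.* Along the line $f+t\,\delta f$, the derivative of $K$ is $N(1-K)\,\delta f\,K$ plus its adjoint. By (4.1), the trace norm satisfies

$$\|K_\beta-K_{\beta'}\|_1\le2N\sum_n|\beta_n-\beta'_n|.\tag{4.3}$$

Test this against continuous functions of $\theta$ and let $N\to\infty$. We find that $\beta\mapsto\mu$ is Lipschitz from $\ell^1$ to total variation.

Now truncate the couplings. The truncated densities converge in $L^1$, so $\mu$ has a density. The truncated functions $S$ converge uniformly, so the indicator functions of the droplets converge in $L^1$.

For imaginary $s$ the one particle operator $z^mT$ is unitary. Theorem 1 for the truncations, together with (4.3), then gives

$$\frac1N\operatorname{Tr}(Kz^mT)=\frac1N\sum_je^{sj/N}K(j,j+m)\longrightarrow\int e^{sh}K^\infty_m(h)\,dh.\tag{4.4}$$

For $m=0$ this is convergence of the mean Young density. For bounded real $g$ we have $\operatorname{Var}\sum g(h_i)\le N\sup g^2$, so the convergence holds in probability.

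Finally, regard the two kernels in (4.2) as elements of $L^2(\mathbb R\times\mathbb Z)$. The first has squared norm $N^{-1}\operatorname{Tr}K^2=1$. By Parseval's identity the second has squared norm $\int u=1$. By (4.4) the first converges weakly to the second. Since the norms agree, it converges strongly. $\square$

Translations are continuous in $L^2$. Hence, for fixed distinct integers $n_1,\dots,n_k$, the probability that all the sites $\lfloor Nh\rfloor+n_a$ are occupied converges, in measure in $h$, to $\det[K^\infty_{n_{a'}-n_a}(h)]$.

## 5 Fluctuations of the dominant diagram

### 5.1 The result

Let the couplings of (1.1) decay geometrically. Let $g$ be entire of exponential type and real on the real axis; any real polynomial is allowed. Define

$$g_e=\frac{g(S+\sqrt P)+g(S-\sqrt P)}2,\qquad\psi=\frac{g(S+\sqrt P)-g(S-\sqrt P)}{2\sqrt P},\qquad g_o=\pi\rho\,\psi.$$

The functions $g_e$ and $\psi$ are even in $\sqrt P$. They are therefore analytic across the whole unit circle, and they are real on it. On the support of $\rho$, $g_e$ and $g_o$ are the half sum and half difference of $g(h_+)$ and $g(h_-)$.

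For a function $\varphi$ on the circle, write $[\varphi]=\operatorname{Tr}\varphi(U)-\mathbb E\operatorname{Tr}\varphi(U)$, and let $\hat\varphi(n)$ denote its Fourier coefficients.

**Theorem 3.** *Let $X=\sum_ig(h_i)$, let $\mathcal N$ be a standard Gaussian independent of $U$, and put*

$$\sigma^2=\sum_{n\in\mathbb Z}|n|\,|\hat g_o(n)|^2.$$

*In every phase and for every $k$,*

$$\big\langle(X-\langle X\rangle)^k\big\rangle-\mathbb E\big([g_e]+\sigma\mathcal N\big)^k\longrightarrow0,\tag{5.1}$$

*and both terms are bounded in $N$. Along any subsequence, $X-\langle X\rangle$ converges in law if and only if $[g_e]$ does. The two limits differ by convolution with a Gaussian of variance $\sigma^2$.*

The theorem is a comparison because $[g_e]$ need not have a limit. In multi-cut Hermitian models, such statistics are generally non-Gaussian and oscillate with $N$ [19]. The proof occupies the rest of this section.

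### 5.2 A bound valid in all phases

Put $\|\varphi\|=\sum_n|n|^{1/2}|\hat\varphi(n)|$. For real $\varphi$ and $t$,

$$\mathbb E\,e^{t[\varphi]}\le e^{t^2\|\varphi\|^2/2}.\tag{5.2}$$

Indeed, the second derivative of $\ln\mathbb Ee^{t[\varphi]}$ is the variance of $\operatorname{Tr}\varphi$ in the tilted ensemble. That ensemble is determinantal, with a projector $K_t$ obtained by replacing $e^{Nf}$ by $e^{Nf+t\varphi/2}$. The variance equals $\|(1-K_t)\varphi K_t\|_{\rm HS}^2$, and (4.1) bounds it by $\|\varphi\|^2$.

Thus $[\varphi]=O(\|\varphi\|)$ in every $L^p$, also for complex $\varphi$. Below, $o(1)$ for a random variable means convergence to zero in every $L^p$ with $p<\infty$. We write $\bar\nu=\mathbb E\nu_U$, which converges weakly to $\mu$.

### 5.3 Moments from the exact formula

For the plaquette model the last factor of (3.4) is a product over $a$. Take all $m_a=0$ and set

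$$d\omega_a=\frac{dw_a}{2\pi iw_a(q_a-1)}\,e^{N(f(q_aw_a)-f(w_a))}\,\frac{\det(q_aw_a-U)}{\det(w_a-U)},\qquad L_a=\oint d\omega_a.$$

Then $\langle X_{s_a}\rangle=\mathbb EL_a$. Expand $\prod(1+\epsilon_{aa'})$ as a sum over graphs $\gamma$ on $\{1,\dots,k\}$, and subtract the means. This gives the exact identity

$$\Big\langle\prod_a\big(X_{s_a}-\langle X_{s_a}\rangle\big)\Big\rangle=\mathbb E\sum_\gamma J_\gamma\prod_{a\text{ isolated}}(L_a-\mathbb EL_a).\tag{5.3}$$

Here $J_\gamma$ is the integral of $\prod d\omega_a\prod_{\rm edges}\epsilon_{aa'}$ over the non-isolated vertices.

Consider first an isolated vertex. The ratio of determinants is $\exp(\int\varphi\,d\bar\nu+[\varphi]/N)$, where

$$\varphi(z)=N\ln\frac{qw-z}{w-z}\longrightarrow\frac{sw}{w-z}$$

uniformly in a neighbourhood of the unit circle. The variable $[\varphi]/N$ is bounded. Expanding the exponential to first order leaves an error $O(|[\varphi]|^2/N)$ in the integrand of $L_a$. By (5.2),

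$$L_a-\mathbb EL_a=[\Phi_{s_a}]+o(1),\qquad\Phi_s(z)=\oint_{C_r}\frac{dw}{2\pi i}\,\frac{e^{sy(w)}}{w-z}.$$

Next, $d\omega_a=O(N)$ and $\epsilon_{aa'}=O(N^{-2})$, uniformly in $U$. A graph with $v$ non-isolated vertices and $e$ edges therefore has $J_\gamma=O(N^{v-2e})$. Since $v\le2e$, with equality only for disjoint edges, only graphs with disjoint edges survive. By (3.3), each of their edges contributes

$$\oint_{C_r}\frac{dw}{2\pi i}\oint_{C_{r'}}\frac{dw'}{2\pi i}\,\frac{e^{s_ay(w)+s_{a'}y(w')}}{(w-w')^2}+o(1),\qquad r<r'.$$

These estimates are uniform for $s_a$ on a fixed circle about the origin. An entire function of exponential type is an integral of $e^{sh}$ against a complex measure on such a circle, namely its Borel transform. Integrating (5.3) in each $s_a$, we obtain

$$\big\langle(X-\langle X\rangle)^k\big\rangle=\partial_t^k\Big(e^{\mathsf Ct^2/2}\,\mathbb E\,e^{t[\Phi]}\Big)\Big|_{t=0}+o(1),\tag{5.4}$$

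where

$$\Phi(z)=\oint_{C_r}\frac{dw}{2\pi i}\,\frac{g(y(w))}{w-z},\qquad\mathsf C=\oint_{C_r}\frac{dw}{2\pi i}\oint_{C_{r'}}\frac{dw'}{2\pi i}\,\frac{g(y(w))\,g(y(w'))}{(w-w')^2}.$$

To evaluate these, introduce the real analytic functions

$$\eta(\theta,\theta')=\frac{\psi(\theta)-\psi(\theta')}2\cot\frac{\theta-\theta'}2,\qquad\Xi(\theta)=\int\eta(\theta,\theta')\,d\mu(\theta')-\psi(\theta)\operatorname{Im}b(e^{i\theta}).$$

Let $\alpha=\int\psi\,\partial_\theta g_e\,d\mu$ and $\kappa=-\int\psi\,\partial_\theta\Xi\,d\mu$. Appendix B shows that

$$\Phi=g_e-i\Xi+\text{const},\qquad\mathsf C=\kappa-i\alpha,\qquad\kappa=2\sigma^2.\tag{5.5}$$

### 5.4 Removing the imaginary part

Integrate by parts in the eigenvalue integral along the vector field $\sum_i\psi(\theta_i)\partial_i$. For any smooth function $\mathcal H$ of the angles,

$$\mathbb E\Big(\frac1N\sum_i\psi(\theta_i)\partial_i\mathcal H+d_N\mathcal H\Big)=0,\qquad d_N=N\iint\eta\,d\nu_U\,d\nu_U-2N\int\psi\operatorname{Im}b\,d\nu_U.\tag{5.6}$$

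The diagonal terms $\eta(\theta,\theta)=\psi'(\theta)$ account for the divergence of the vector field. Taking $\mathcal H=1$ gives $\mathbb Ed_N=0$.

Expand $d_N$ about $\bar\nu$. The linear part is $2[\Xi]+o(1)$. The quadratic part is $N^{-1}\sum\hat\eta(m,n)[e^{im\theta}][e^{in\theta}]$, which is $o(1)$ by (5.2). The constant part is then $o(1)$ because $\mathbb Ed_N=0$. Hence $d_N=2[\Xi]+o(1)$.

Now take $\mathcal H=e^{t[g_e]+t'[\Xi]}$ and $\mathcal M(t,t')=\mathbb E\mathcal H$. By (5.2), the entire functions $\mathcal M$ are locally bounded, uniformly in $N$. The first term inside (5.6) is $\mathcal H\,(\alpha t-\kappa t'+o(1))$. Therefore, locally uniformly on $\mathbb C^2$,

$$2\,\partial_{t'}\mathcal M=(\kappa t'-\alpha t)\,\mathcal M+o(1).$$

Integrating from $t'=0$ to $t'=-it$ gives

$$\mathbb E\,e^{t[\Phi]}=\mathcal M(t,-it)=e^{(i\alpha/2-\kappa/4)t^2}\,\mathbb E\,e^{t[g_e]}+o(1).$$

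When we multiply by $e^{\mathsf Ct^2/2}$, the terms in $\alpha$ cancel and the factor $e^{\kappa t^2/4}=e^{\sigma^2t^2/2}$ remains. Cauchy's formula and (5.4) now give (5.1).

By (5.2), the variables $[g_e]+\sigma\mathcal N$ are uniformly sub-Gaussian. They are therefore tight, and every limit law is determined by its moments. Convolution with a Gaussian is injective on probability laws, so the remaining statements follow. $\square$

## 6 Phase space distribution of Riemann zeros

### 6.1 Choice of the model

The eigenvalue density of [1] is a positive multiple of $-\ln|\xi(\frac12+it)|$, with $t=\frac12\cot\frac\theta2$ and $\xi$ the completed zeta function. Stirling's formula and the bound $\zeta(\frac12+it)=O(|t|)$ give

$$-\ln\big|\xi(\tfrac12+it)\big|\ge\frac{\pi|t|}4-O(\ln|t|).$$

This grows at least like $1/|\theta|$ near $\theta=0$, so it is not integrable. A different model is needed.

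As in [1], we use the Li numbers

$$\Lambda_n=\sum_\varrho\big(1-(1-1/\varrho)^n\big).$$

The sum runs over the non-trivial zeros with multiplicity, conjugates being paired. We have $\Lambda_0=0$ and $\Lambda_1>0$. Li's theorem [20] states that the Riemann hypothesis holds if and only if all $\Lambda_n\ge0$.

For each $M\ge1$, consider (1.1) with

$$\beta_n=\Big(1-\frac nM\Big)\frac{\Lambda_{n+1}-2\Lambda_n+\Lambda_{n-1}}{2\Lambda_1}\quad(n<M),\qquad\beta_n=0\quad(n\ge M).\tag{6.1}$$

These polynomial models are defined unconditionally. Let $\mu_M$ be their eigenvalue distributions. A different construction, based on the local factors of $\zeta$, is given in [21].

### 6.2 The droplet of the zeros

**Theorem 4.** *The Riemann hypothesis holds if and only if $\theta=0$ lies in the support of $\mu_M$ for every $M$.*

*If it holds, put $e^{i\theta_\varrho}=1-1/\varrho$ and $m_\varrho=1/(2\Lambda_1|\varrho|^2)$. Then every model (6.1) is in the no-gap phase, with droplet*

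$$0<h<h_+^{(M)}(\theta)=\sum_\varrho m_\varrho\,\frac{\sin^2\big(M(\theta-\theta_\varrho)/2\big)}{M\sin^2\big((\theta-\theta_\varrho)/2\big)}.\tag{6.2}$$

*Its height at $\theta=0$ is $\Lambda_M/(M\Lambda_1)$. As $M\to\infty$,*

$$\mu_M\to\sum_\varrho m_\varrho\delta_{\theta_\varrho}\ \text{ weakly},\qquad\frac{h_+^{(M)}(\theta)}M\to\sum_{\varrho:\,\theta_\varrho=\theta}m_\varrho\ \text{ pointwise}.$$

*Proof.* Summation by parts gives

$$\sum_{n=1}^{M-1}(M-n)(\Lambda_{n+1}-2\Lambda_n+\Lambda_{n-1})=\Lambda_M-M\Lambda_1.$$

Hence $2S(0)=\Lambda_M/(M\Lambda_1)$, unconditionally.

Since all $h_i\ge0$, Theorem 1 implies that the open set $\Omega$ lies in $h\ge0$. So $S>0$ wherever $\rho>0$, and by continuity $S\ge0$ on the support of $\mu_M$. If that support contains $\theta=0$ for all $M$, then all $\Lambda_M\ge0$, and Li's theorem gives the Riemann hypothesis.

Conversely, assume the hypothesis. The angles $\theta_\varrho$ are then real and symmetric about zero, with $2-2\cos\theta_\varrho=|\varrho|^{-2}$. From $\Lambda_n=\sum(1-\cos n\theta_\varrho)$ we get $\sum m_\varrho=1$ and

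$$\beta_n=\Big(1-\frac nM\Big)\sum_\varrho m_\varrho\cos n\theta_\varrho\qquad(n<M).$$

Thus $2S$ is the sum of Fejér kernels in (6.2). It is strictly positive, because each kernel has finitely many zeros and there are infinitely many distinct $\theta_\varrho$. By section 2.2, $\rho=S/\pi$, so $h_-=0$ and $h_+=2S$.

The weak limit follows from the convergence of the Fourier coefficients. The Fejér kernel divided by $M$ is at most one, equals one at the origin, and tends to zero elsewhere. Dominated convergence gives the pointwise limit. $\square$

The rescaled droplet thus consists of one stick at each zero, of length $m_\varrho$ times the multiplicity. This is a precise version of the broom pictured in [1]. The criterion is a geometric form of Li's criterion, and it gives no new information on the location of the zeros.

## 7 Discussion

The droplet (1.2) is exact at large $N$ in every dominant phase of an analytic unitary matrix model, and its constant density no longer has to be assumed. In the plaquette model the same region also determines the local statistics of the rows and the Gaussian part of their fluctuations.

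Several questions are not settled here. We treat global minimisers only, not metastable saddles. The local limit in Theorem 2 holds in measure in $h$, and it says nothing about the edges of the diagram. Theorem 3 is restricted to the plaquette model, because (5.2) can fail for multi-trace actions at a first order transition. Finally, the relation between diagrams and prime numbers suggested in [1] remains open.

## Appendix A: Proof of Lemma 1

Push $\mu$ forward by $\theta\mapsto\theta+t\chi(\theta)$, with $\chi$ smooth and real. The change in $\ln|z-z'|$ is smooth in $(t,\theta,\theta')$, so we may differentiate $\mathcal E$ at $t=0$. The derivative of $F$ is $-2\int\chi\operatorname{Im}b\,d\mu$. Minimality gives

$$\frac12\iint\big(\chi(\theta)-\chi(\theta')\big)\cot\frac{\theta-\theta'}2\,d\mu\,d\mu+2i\int\chi B\,d\mu=0.$$

By linearity this also holds for complex $\chi$. Take $\chi=\frac12(w+z)/(w-z)$ and use $\cot\frac{\theta-\theta'}2=i(z+z')/(z-z')$. The first term becomes

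$$i\iint\Big(\chi(z)\chi(z')-\frac14\Big)d\mu\,d\mu=i\Big(G^2-\frac14\Big).$$

Hence $G^2=\frac14-2\int\chi B\,d\mu$. Adding $2B(w)G+B(w)^2$ gives (2.3), whose integrand has a removable singularity at $w=z$.

Put $Y=G+B$. Directly from the definitions, $Y(1/\bar w)=-\overline{Y(w)}$, so $P$ is real on the circle. Since $Y^2=P$, the function $G$ is bounded near the circle. Outside the circle, $2\operatorname{Re}G$ is the Poisson integral of $\mu$. Therefore $\mu$ has a bounded density $\rho$.

The radial limits $Y_+$ and $Y_-$ from outside and inside then exist almost everywhere, and

$$\operatorname{Re}Y_+=\pi\rho\ge0,\qquad Y_-=-\overline{Y_+},\qquad Y_\pm^2=P.$$

Where $P>0$, this forces $Y_\pm=\pm\sqrt P=\pm\pi\rho$. Where $P\le0$, it forces $Y_+$ to be imaginary, so $\rho=0$ and $Y_+=Y_-$. Since $y=S+Y$, the lemma follows.

## Appendix B: Proof of (5.5)

By Lemma 1,

$$g(y)=(g_e+\psi B)+\psi G,$$

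and $g_e+\psi B$ is analytic across the circle. Insert the definition of $G$ into $\Phi$, and take the residues at $w=z$ and $w=z'$:

$$\Phi(z)=g_e(z)+\psi(z)B(z)+\int\Big(\frac{(\psi(z)-\psi(z'))(z+z')}{2(z-z')}+\frac{\psi(z')}2\Big)d\mu(z').$$

On the circle this is $g_e-i\Xi+\text{const}$.

In $\mathsf C$, the point $w'$ lies outside the annulus bounded by $C_r$. Only $\psi G$ contributes to the $w$ integral, and it gives $\int z\psi(z)(w'-z)^{-2}d\mu(z)$. The $w'$ integral then gives

$$\mathsf C=\int\psi\,z\,\partial_z\Phi\,d\mu=-i\int\psi\,\partial_\theta(g_e-i\Xi)\,d\mu=\kappa-i\alpha.$$

It remains to compute $\kappa$. Denote the conjugate function by

$$\tilde\varphi(\theta)=\frac1{2\pi}\,\mathrm{p.v.}\!\int\varphi(\theta')\cot\frac{\theta-\theta'}2\,d\theta'.$$

It has Fourier multiplier $-i\operatorname{sgn}n$. We have

$$\Xi=\psi\,(\pi\tilde\rho-\operatorname{Im}b)-\tilde g_o,\qquad\operatorname{Im}Y_+=\operatorname{Im}b-\pi\tilde\rho.$$

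On the open set $\{P>0\}$, $Y_+$ is real, so $\Xi=-\tilde g_o$ there.

The analytic function $P$ has finitely many zeros on the circle. Thus $g_o$ is absolutely continuous with $g_o'\in L^p$ for $1<p<2$. By M. Riesz's theorem the same holds for $\tilde g_o$. Parseval's identity for $L^p$ and its dual now gives

$$\kappa=\frac1\pi\int g_o\,\partial_\theta\tilde g_o\,d\theta=2\sum_n|n|\,|\hat g_o(n)|^2=2\sigma^2.$$
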